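\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\TV}{TV}

\title{Heavy-tailed Contamination is Computationally Easier than\\ Adversarial Contamination, but Only by a Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal estimators for adversarial outliers and for heavy-tailed data often coincide, with the corrupted fraction $\eps$ playing the role of $\log(1/\delta)/n$. Cherapanamjeri and Lee proved that robustness implies high confidence, and suggested that heavy-tailed estimation may escape the computational barriers of the adversarial model. We show that it can, and we bound the size of its advantage.

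First, we give a linear regression problem whose minimax rates are the same in the two models. The heavy-tailed rate is attained in polynomial time at every confidence level. Yet under the Unique Games Conjecture, it is NP-hard to obtain any useful accuracy against any constant fraction of adversarial outliers. For regression modulo one at exponential precision, we obtain a polynomial separation at the sub-Gaussian rate, assuming that learning parity with noise is hard.

Second, we prove a converse to their reduction. Suppose a class of distributions can accommodate any outlier of size $R$ at weight $1/\mathrm{poly}(R)$, as moment classes do. Then every estimator with failure probability $e^{-\gamma m}$ on $m$ samples, run on a random subsample, tolerates an $\Omega(\gamma/\log(mR))$ fraction of such outliers. This applies to mean estimation in any norm, covariance estimation and linear regression. The advantage of the heavy-tailed model is therefore at most the logarithm of the range of the data. The separations show that this logarithm cannot be removed in general.
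\end{abstract}

\section{Introduction}

Outliers reach an estimator in two ways. An adversary may overwrite part of the sample, or the distribution may have tails heavy enough to produce extreme points by itself. For mean estimation, covariance estimation and linear regression, the two settings have the same optimal error once the corrupted fraction $\eps$ is identified with $\log(1/\delta)/n$. Here $\delta$ is the failure probability and $n$ is the sample size. For the mean, a single efficient algorithm serves both settings \cite{DKP20,HLZ20}.

Cherapanamjeri and Lee \cite{CL24} asked whether the two models are algorithmically equivalent. They showed that any deterministic estimator that tolerates a constant fraction of corruptions fails on clean data with exponentially small probability. They also built a heavy-tailed mean estimator that an adversary can break, and took this as evidence that heavy-tailed estimation is easier. A fragile estimator does not make a problem hard, however, and for the mean there are other efficient estimators that are robust. The question about problems remained open:
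\begin{quote}
\emph{Is there a heavy-tailed problem that can be solved optimally in polynomial time while its adversarial counterpart cannot? If so, how large can the advantage be?}
\end{quote}
We answer both parts. Such problems exist, and the advantage is governed by the logarithm of the range of the data.

\paragraph{Adversarial contamination.}
An \emph{$\eps$-corruption} of an i.i.d.\ sample from $P$ is obtained by inspecting all $n$ points and replacing at most $\eps n$ of them. The adversary does not see the estimator's random bits. An \emph{oblivious} $\eps$-corruption is an i.i.d.\ sample from some $Q$ with $\TV(P,Q)\le\eps$. In both cases the estimator must succeed with probability $9/10$. Several problems are believed to be computationally hard in these models \cite{DKS17,DKS19,HL19,BB20}.

\paragraph{Heavy-tailed model.}
Here the sample is clean, but only a few moments are bounded. The estimator must succeed with probability $1-\delta$, where $\delta$ may be exponentially small in $n$ \cite{LM19,Hop20}. Efficient estimators for covariance and regression, and limitations of median-of-means methods, are studied in \cite{CHKRT20}.

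\paragraph{Relationship between the two models.}
For light-tailed classes a separation is unsurprising. The sample covariance of Gaussian data is optimal at all confidence levels, while its robust counterpart appears to be hard \cite{DKS17}. The question has content when the class is rich enough to produce the adversary's outliers itself. We consider classes of this kind.

The relevant quantity is the cost of an outlier. Under a variance bound, a point at distance $R$ can occur with probability about $R^{-2}$. An event of probability $\delta$ can thus contain about $\log(1/\delta)/\log R$ such points. The upper bound here is the logarithmic tail decay identified in \cite{CL24}. We use it to design algorithms, and we use the matching lower bound to design a reduction.

\subsection{Our Contributions}

\subsubsection{The adversarial model is computationally harder.}

Our first problem is linear regression with covariates $e_u-e_v$. It arises in ranking and in clock synchronization.

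\begin{definition}[Pairwise Regression]\label{def:pair}
The parameter is $\theta\in\R^d$. A sample is $(u,v,y)$, where $(u,v)$ is drawn from an unknown and arbitrary distribution $\mu$ on $[d]^2$, and
\[
y=\theta_u-\theta_v+\xi,\qquad \E[\xi^2\mid u,v]\le\sigma^2 .
\]
The estimator returns $\hat\theta\in\R^d$. With $\Delta=\hat\theta-\theta$, its error is $\err(\hat\theta)=\mu\{(u,v):|\Delta_u-\Delta_v|>1/2\}$.
\end{definition}

\begin{theorem}[Informal, see Theorem~\ref{thm:pair}]
For a suitable $\sigma=1/\mathrm{poly}(d)$, the minimax error of pairwise regression has order $(d+\log(1/\delta))/n$ in the heavy-tailed model and $d/n+\eps$ in the adversarial model. The first rate is attained in polynomial time. Under the Unique Games Conjecture, for every constant $\eps>0$, error $0.99$ is NP-hard to attain in the adversarial model with any polynomial number of samples.
\end{theorem}

To our knowledge, this is the first computational separation of the two models for a class defined by a moment bound in which their statistical rates agree. The proof rests on a match between two logarithms. Heavy tails produce only $\log(1/\delta)/\log d$ gross errors, and systems of difference equations can be repaired within a factor $O(\log d)$ of the optimum, as Gupta and Talwar showed for unique games \cite{GT06}. The two factors cancel. An adversary pays nothing for the size of an error, and so can plant a hard system.

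At higher precision the gap becomes polynomial. It then appears for a fixed design and for the usual Euclidean parameter error.

\begin{theorem}[Informal, see Theorem~\ref{thm:mod}]
For linear regression modulo one with noise level $\sigma=d^{-O(d)}$, the sub-Gaussian rate $\sigma\sqrt{(d+\log(1/\delta))/n}$ is attained in polynomial time. Any estimator with error below $1/4$ under $\eps$-corruption learns parities with noise rate $\eps/10$.
\end{theorem}

\subsubsection{The adversarial model is at most logarithmically harder.}

An estimation problem consists of a class $\cP$ of distributions and, for each $P'\in\cP$, a set $G(P')$ of acceptable outputs. The next definition says that the class can produce a given set of outliers without changing the answer.

\begin{definition}[Absorption]\label{def:absorb}
Fix $m$ and $0<\eta\le\eps$. Let $P$ be a distribution, $G$ a set of outputs, and $\Omega$ a nonempty set of possible outliers. The class $\cP$ \emph{$\eta$-absorbs $\Omega$ around $(P,G)$} if the following holds. For the empirical distribution $N$ of every list of at most $m$ points of $\Omega$, some $P'\in\cP$ satisfies
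\[
P'\ge(1-\eps)P+\eta N\quad\text{(as measures)}\qquad\text{and}\qquad G(P')\subseteq G .
\]
\end{definition}

\begin{theorem}[Informal, see Theorem~\ref{thm:reduction}]
Suppose $\cP$ $\eta$-absorbs $\Omega$. Any estimator with failure probability $\eta^{50\eps m}$ on $m$ samples tolerates oblivious $\eps$-corruption with outliers in $\Omega$. Run on a random subsample of $O(m\log|\Omega|)$ data points, it tolerates adaptive $\eps$-corruption.
\end{theorem}

The reduction never looks at the data and removes no outliers. It is consistent with the theorem of \cite{CL24} that a black-box reduction must produce a large stable set, because the outliers number only about $\log(1/\delta)/\log(1/\eta)$. We now apply it to the three problems considered there. In each, $R\ge2$ bounds the size of the outliers.

\paragraph{Mean estimation.}
The error is measured in any seminorm $\|x\|_V=\sup_{v\in V}|\ip xv|$. The inliers have mean $\mu$ and satisfy $\mathrm{Var}\ip Xv\le1$ for $v\in V$. The outliers satisfy $\|o-\mu\|_V\le R$. This includes sparse mean estimation.

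\paragraph{Covariance estimation.}
The inliers are centered, have covariance $\Sigma$, and satisfy $\E\ip Xv^4\le\kappa^4(v^\top\Sigma v)^2$ for all $v$. The error is $\|\hat\Sigma-\Sigma\|/\|\Sigma\|$. The outliers have norm at most $R$, in units in which the inliers have $\Sigma\succeq I$.

\paragraph{Linear regression.}
Here $Y=\ip Xw+\xi$, with $X$ as above, and $\xi$ is centered, independent of $X$ and of variance at most $1$. The error is $\|\Sigma^{1/2}(\hat w-w)\|$. The outliers satisfy $\|x\|\le R$ and $|y-\ip xw|\le R$.

\begin{corollary}\label{cor:three}
Let $1/m\le\eps\le1/30$ and $\delta=(mR)^{-C\eps m}$. In any of these three problems, suppose an estimator has error at most $r$ with probability $1-\delta$ on $m$ clean samples, for all distributions obeying the moment bounds with the variance bound and $\kappa$ doubled. Then it has error at most $2r+\eps$ with probability $9/10$ under oblivious $\eps$-corruption. If the outliers come from a finite set $\Omega$ with $|\Omega|\ge2$, then subsampling from $O(m\log|\Omega|)$ points gives the same guarantee under adaptive $\eps$-corruption.
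\end{corollary}

When $\eps\log(mR)$ is a small constant or less, a sub-Gaussian estimator therefore has robust error $O(\sqrt{d/m}+\sqrt{\eps\log(mR)})$. The oblivious statement preserves both sample size and running time. So for data of polynomial range, moving to heavy tails cannot avoid the conjectured quadratic sample barriers for robust sparse means, covariances and regression \cite{DKS17,DKS19,BB20}.

The proof is a change of measure, a device familiar from statistical lower bounds \cite{DLLO16}. Georgiev and Hopkins \cite{GH22} similarly spend a small failure probability to make private estimators robust. Subsampling against adaptive adversaries is due to \cite{BLMT22,BV24}. The general theorem of \cite{BV24} needs $O(m^4\log^2|\Omega|)$ points, and high confidence lets us use a number linear in $m\log|\Omega|$.

\paragraph{Scope.}
Both separations concern high signal-to-noise ratio, and the first concerns estimators that return a parameter vector. They show that the logarithm is needed in general. We do not determine whether it is needed for the three problems of Corollary~\ref{cor:three}. A proof of the Unique Games Conjecture \cite{Kho02} has been announced \cite{Ope26}, but we keep it as a hypothesis.

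\paragraph{Notation.}
Logarithms are natural. The letter $C$ denotes a large absolute constant that may change between occurrences. We write $\T=\R/\Z$, and $\|x\|_\T$ is the Euclidean distance from $x$ to the nearest integer point.

\paragraph{Organization.}
Section~\ref{sec:reduction} proves the reduction, and Sections~\ref{sec:pair} and~\ref{sec:mod} prove the separations. Quoted results are stated in Appendix~\ref{app:aux}, and two short proofs are deferred to Appendix~\ref{app:deferred}.

\section{From adversarially robust to heavy-tailed estimation}\label{sec:reduction}

\begin{theorem}\label{thm:reduction}
Let $1/m\le\eps\le1/30$ and $0<\eta\le\eps$, and put $L=\log(1/\eta)$. Suppose $\cP$ $\eta$-absorbs $\Omega$ around $(P,G)$. Let $\cA$ be a possibly randomized estimator that, on $m$ samples from any $P'\in\cP$, lands in $G(P')$ except with probability $\delta=e^{-50\eps mL}$.
\begin{enumerate}
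\item If $\TV(P,Q)\le\eps$ and $(Q-P)_+$ is carried by $\Omega$, then on $m$ samples from $Q$, $\cA$ lands in $G$ with probability at least $9/10$.
\item Let $\Omega$ be finite and $n\ge m(9+240\log|\Omega|/L)$. Given an $\eps$-corruption of $n$ samples from $P$ with new points in $\Omega$, run $\cA$ on $m$ of the points, chosen at random without replacement. It lands in $G$ with probability at least $9/10$.
\end{enumerate}
\end{theorem}

Let $F(x_1,\dots,x_m)$ be the probability that $\cA$, given these points in random order, lands outside $G$. This function is symmetric. Put $k=\lfloor30\eps m\rfloor\le m$ and $\lambda=10\eps mL$. Since $L\ge\log30$, we have $\lambda\ge34$. For $o\in\Omega^k$, define
\[
H_o(x)=\max_{S\subseteq[m],\ |S|\le k}F\big((x_i)_{i\notin S},\,o_1,\dots,o_{|S|}\big).
\]
This is the failure probability against an adversary who fixes the outliers in advance but chooses which points they replace. We first show that this adversary is harmless.

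\begin{lemma}\label{lem:change}
For every $o\in\Omega^k$, we have $\E_{x\sim P^m}H_o(x)\le e^{-\lambda}$.
\end{lemma}
\begin{proof}
Fix $1\le j\le k$. Let $N$ be the empirical distribution of $o_1,\dots,o_j$, and take $P'$ from Definition~\ref{def:absorb}. Since $G(P')\subseteq G$, we have $\int F\,d(P')^m\le\delta$.

Expand $((1-\eps)P+\eta N)^m\le(P')^m$ and keep the terms with exactly $j$ factors $N$. A draw from $N^j$ is a rearrangement of $o_1,\dots,o_j$ with probability at least $j!/j^j\ge e^{-j}$. As $F$ is symmetric and nonnegative,
\[
\delta\ \ge\ (1-\eps)^{m}\Big(\frac{\eta}{e}\Big)^j\sum_{|S|=j}\E_{x\sim P^m}F\big((x_i)_{i\notin S},o_1,\dots,o_j\big).
\]
This also holds for $j=0$, by using any one of these $P'$. Bounding the maximum in $H_o$ by a sum gives
\[
\E H_o\le 2\delta\, e^{2\eps m}(e/\eta)^k\le\delta\, e^{\eps m(33+30L)}\le\delta\, e^{40\eps mL}=e^{-\lambda}.\qedhere
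\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
\emph{Part 1.} If $Q=P$, apply Lemma~\ref{lem:change} directly. Otherwise, draw $x\sim P^m$ and keep each $x_i$ independently with probability $\frac{d(P\wedge Q)}{dP}(x_i)$. Replace the remaining points, whose index set we call $S$, by successive draws $o_1,o_2,\dots$ from the normalization of $(Q-P)_+$. These draws are independent of $x$ and $S$. The result has law $Q^m$, and $\E|S|\le\eps m$. By Markov's inequality and Lemma~\ref{lem:change}, the failure probability is at most
\[
\P(|S|>k)+\E_o\E_xH_o(x)\le 1/30+e^{-\lambda}\le1/10 .
\]

\emph{Part 2.} Let $X\sim P^n$ be the clean sample and put $t=\lfloor n/m\rfloor$. Let $U_o(X)$ be the average of $H_o(X_I)$ over all $I\subseteq[n]$ of size $m$. Since $0\le H_o\le1$, Lemma~\ref{lem:change} gives $\E e^{\lambda H_o}\le1+e^{\lambda}\E H_o\le2$. By Lemma~\ref{lem:ustat} and $\lambda\ge34$,
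\[
\P(U_o>1/30)\le2^te^{-\lambda t/30}\le e^{-\lambda t/80}=e^{-\eps mLt/8}.
\]
There are $|\Omega|^k$ choices of $o$, and $t\ge8+240\log|\Omega|/L$. So, except with probability $e^{-\eps mL}\le1/30$, we have $U_o(X)\le1/30$ for all $o\in\Omega^k$.

Fix such an $X$ and any corruption of it, with corrupted index set $B$. Let $I$ be the random subsample and put $j=|I\cap B|$. Given $I\setminus B$, the set $I\cap B$ is a uniform $j$-subset of $B$. List the corrupted values in an independent uniformly random order, and truncate or pad the list to obtain $o\in\Omega^k$. On the event $j\le k$, the subsample has the same law, as a multiset, as $(X_{I\setminus B},o_1,\dots,o_j)$. The failure probability is thus at most
\[
\P(j>k)+\E_o\E_IH_o(X_I)\le1/30+\E_oU_o(X)\le2/30 .
\]
Adding the probability of an exceptional $X$ completes the proof.
\end{proof}

\section{An Easy Heavy-tailed Problem with a Hard Adversarial Counterpart}\label{sec:pair}

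Algorithm~\ref{alg:pair} takes the median of the measurements of each pair and adds these medians along the routes of a tree. It tries every tree in a R\"acke decomposition (Theorem~\ref{thm:racke}). Such a decomposition spreads the routes so evenly that no small set of edges can spoil many of them. The algorithm is deterministic and does not need to know $\delta$.

\begin{algorithm}[H]
\caption{Pairwise Regression}\label{alg:pair}
\begin{algorithmic}[1]
\State \textbf{Input:} samples $(u_i,v_i,y_i)_{i=1}^n$. Set $\tau=d^{-3}/8$.
\State Form the graph on $[d]$ whose edges are the observed pairs with $u\ne v$. Give $e=\{u,v\}$ capacity $n_e$, its number of samples. Let $\bar y_{uv}=-\bar y_{vu}$ be a median of its measurements of $\theta_u-\theta_v$.
\State In each connected component, compute the trees of Theorem~\ref{thm:racke}.
\State For each tree, give values to its nodes so that the difference across each tree edge equals the sum of $\bar y$ along the associated path. The values at the leaves form a candidate.
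\State Say that a candidate $z$ \emph{violates} $\{u,v\}$ if $|z_u-z_v-\bar y_{uv}|>2d^2\tau$.
\State \textbf{Return:} in each component, the candidate whose violated edges have least total capacity.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:pair}
Consider pairwise regression with $d\ge3$ and $\sigma\le d^{-6}/16$.
\begin{enumerate}
\item Algorithm~\ref{alg:pair} runs in polynomial time. For every $n$ and every $\delta\le1/2$, with probability at least $1-\delta$ it has $\err(\hat\theta)\le C(d+\log(1/\delta))/n$.
\item For $\eps\ge d^{-4}$, an inefficient estimator has $\err(\hat\theta)\le C(d/n+\eps)$ with probability $9/10$ under $\eps$-corruption.
\item Assume the Unique Games Conjecture and $\mathrm{NP}\ne\mathrm{RP}$, and fix $\eps>0$. No randomized polynomial-time estimator using polynomially many samples has $\err(\hat\theta)\le0.99$ with probability $9/10$ under $\eps$-corruption. This holds even when the inliers are noiseless.
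\end{enumerate}
\end{theorem}

The rates in parts 1 and 2 are optimal up to constants, as shown in Appendix~\ref{app:deferred}.

\subsection{Proof that Algorithm~\ref{alg:pair} achieves the optimal rate}

Call an edge \emph{bad} if $|\bar y_{uv}-(\theta_u-\theta_v)|>\tau$, and let $W$ be the total capacity of the bad edges. The first lemma is where heavy tails gain a logarithm over an adversary.

\begin{lemma}\label{lem:bad}
With probability at least $1-\delta$, we have $W\le\log(e/\delta)/\log d$.
\end{lemma}
\begin{proof}
Condition on the pairs. The noise variables are then independent, and each exceeds $\tau$ in absolute value with probability at most $\sigma^2/\tau^2$. An edge $e$ is bad only if at least half of its $n_e$ noise variables do so. This has probability at most $(2\sigma/\tau)^{n_e}\le d^{-3n_e}$. There are at most $d^2$ edges, so
\[
\E\, d^{W}\le\prod_e\big(1+d^{-2n_e}\big)\le e .
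\]
Markov's inequality gives the claim.
\end{proof}

For $\Delta\in\R^d$, let $K(\Delta)$ be the number of indices $i$ with $|\Delta_{u_i}-\Delta_{v_i}|>1/(2d)$. The next lemma spends the logarithm. It holds for every sample.

\begin{lemma}\label{lem:trees}
The output of Algorithm~\ref{alg:pair} satisfies $K(\hat\theta-\theta)\le CW\log d$.
\end{lemma}
\begin{proof}
It suffices to treat one component. Fix a tree and its candidate $z$. For a graph edge $\{u,v\}$, concatenate the paths associated with the tree edges between the leaves $u$ and $v$. This gives a walk from $u$ to $v$ with fewer than $2d^2$ edges, which we call the \emph{route} of $\{u,v\}$. By construction, $z_u-z_v$ is the sum of $\bar y$ along the route.

If neither $\{u,v\}$ nor any edge of its route is bad, then $|z_u-z_v-\bar y_{uv}|\le2d^2\tau$, so $\{u,v\}$ is not violated. The graph edges whose routes use a given tree edge have total capacity equal to the capacity of that tree edge. Hence the violated capacity is at most
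\[
W+\sum_{e\text{ bad}}\mathrm{load}(e).
\]
By Theorem~\ref{thm:racke}, a weighted average of this quantity over the trees is at most $W+CW\log d$. The selected candidate does at least as well.

Finally, put $\Delta=\hat\theta-\theta$. An edge that is neither bad nor violated has $|\Delta_u-\Delta_v|\le(2d^2+1)\tau\le1/(2d)$. Samples with $u_i=v_i$ do not contribute to $K$.
\end{proof}

It remains to pass from the sample to $\mu$. A union bound over cuts does this without a further logarithm.

\begin{lemma}\label{lem:cuts}
With probability at least $1-\delta$, every $\Delta\in\R^d$ satisfies
\[
\mu\{|\Delta_u-\Delta_v|>1/2\}\le\frac{2K(\Delta)+4d+4\log(1/\delta)}{n}.
\]
\end{lemma}
\begin{proof}
For $S\subseteq[d]$, let $p_S$ be the $\mu$-probability that a pair has exactly one end in $S$. Let $N_S$ be the number of such pairs in the sample. Then $\E e^{-N_S}\le e^{-np_S/2}$. By Markov's inequality and a union bound, with probability $1-\delta$ every $S$ satisfies
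\[
np_S/2\le N_S+d+\log(1/\delta).
\]
Given $\Delta$, form the graph of sampled pairs with $|\Delta_u-\Delta_v|\le1/(2d)$. Let $S$ contain each of its connected components independently with probability $1/2$. Then $\E N_S\le K(\Delta)/2$. A pair with $|\Delta_u-\Delta_v|>1/2$ has its ends in different components, so $\E p_S\ge\frac12\mu\{|\Delta_u-\Delta_v|>1/2\}$. Averaging the displayed inequality over $S$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}, part 1]
Apply Lemmas~\ref{lem:bad} and~\ref{lem:cuts} with $\delta/2$. By Lemma~\ref{lem:trees}, $K(\hat\theta-\theta)\le C\log(2e/\delta)$, and the error bound follows. Apart from Theorem~\ref{thm:racke}, the algorithm uses polynomially many additions and comparisons.
\end{proof}

\subsection{When can pairwise regression be made adversarially robust?}

\begin{proof}[Proof of Theorem~\ref{thm:pair}, part 2]
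Choose $\hat\theta$ to minimize the number of observed samples with $|y_i-\hat\theta_{u_i}+\hat\theta_{v_i}|>\tau$. The expected number of clean samples with $|\xi_i|>\tau$ is at most $d^{-6}n/4$. So there are at most $\eps n$ of them, except with probability $1/36$.

In that case $\theta$, and hence $\hat\theta$, misfits at most $2\eps n$ observed samples. All but $4\eps n$ indices are then uncorrupted, have $|\xi_i|\le\tau$, and are fitted by $\hat\theta$. For these indices, $|\Delta_{u_i}-\Delta_{v_i}|\le2\tau\le1/(2d)$. Now apply Lemma~\ref{lem:cuts} to the clean pairs with $\delta=1/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}, part 3]
Take a system of equations $z_u-z_v=c$ from Theorem~\ref{thm:owz}, with $\gamma=\min(\eps,0.01)/10$. Draw $n$ equations independently according to their weights, and give the triples $(u,v,c)$ to the estimator.

Suppose an integer vector $\theta$ satisfies a $1-\gamma$ fraction of the system. Let $\mu$ be the law of $(u,v)$. The triples $(u,v,\theta_u-\theta_v)$ form a noiseless sample. With probability at least $9/10$, ours differs from it in at most $10\gamma n\le\eps n$ places. Thus $\err(\hat\theta)\le0.99$ with probability at least $4/5$. When this happens, at least a $0.01-\gamma\ge0.009$ fraction of the equations have $|\hat\theta_u-\hat\theta_v-c|\le1/2$.

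Set $z_u=\lfloor\hat\theta_u+s\rfloor$ with $s$ uniform in $[0,1)$. Each of these equations then holds exactly with probability at least $1/2$. Trying the at most $d+1$ different roundings, we find an integer assignment of value at least $0.0045>\gamma$. In the other case of Theorem~\ref{thm:owz}, no such assignment exists. The estimator therefore decides an NP-hard problem with one-sided error.
\end{proof}

This problem falls under Theorem~\ref{thm:reduction}. Suppose the outliers satisfy $|y-\theta_u+\theta_v|\le R$ with $R\ge1$. Let $N_0$ be $N$ with its labels replaced by $\theta_u-\theta_v$, and put $a=\sigma^2/R^2$. Then
\[
P'=(1-\eps)P+\eps\big((1-a)N_0+aN\big)
\]
obeys the moment bound, and errors under $P$ are at most $1/(1-\eps)$ times errors under $P'$. So we may take $\eta=\eps\sigma^2/R^2$.

In the hard instances, shifting $\theta$ on each component of the satisfied equations makes $R=O_\eps(d)$. With $\sigma=d^{-6}/16$, this gives $L=O_\eps(\log d)$. Under the hypotheses of part 3, no polynomial-time reduction can replace the factor $L$ in Theorem~\ref{thm:reduction} by a constant.

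\section{A Polynomial Separation at the Sub-Gaussian Rate}\label{sec:mod}

In \emph{regression modulo one}, the parameter is $\theta\in\T^d$ and a sample is $(X,Y)$ with
\[
Y=\ip X\theta+\xi \pmod 1 .
\]
The coordinates of $X$ are independent, equal to $0$ with probability $1/2$ and to each of $\pm1$ with probability $1/4$. The noise $\xi$ is independent of $X$, and $\E\xi^2\le\sigma^2$.

\emph{Learning parity with noise} (LPN) at rate $\nu$ asks for $s\in\{0,1\}^d$, given samples $(a,\ip as+e\bmod2)$ with $a$ uniform and $e\sim\mathrm{Bernoulli}(\nu)$. No polynomial-time algorithm is known for $\nu=d^{-1+c}$, for any fixed $c>0$.

\begin{theorem}\label{thm:mod}
There is an absolute constant $C_0$ such that the following hold for $d\ge C$ and $\sigma=d^{-C_0d}$.
\begin{enumerate}
\item For $C(d+\log(1/\delta))\le n\le2^d$, a polynomial-time estimator satisfies, with probability at least $1-\delta$,
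\[
\|\hat\theta-\theta\|_\T\le C\sigma\sqrt{(d+\log(1/\delta))/n}.
\]
\item For $\eps\le1/100$ and $n\ge Cd^2\log d$, an inefficient estimator has $\|\hat\theta-\theta\|_\T\le C\sigma$ with probability $9/10$ under $\eps$-corruption.
\item Any estimator with $\|\hat\theta-\theta\|_\T<1/4$ with probability $9/10$ under $\eps$-corruption solves LPN at rate $\eps/10$ with probability $4/5$. The reduction uses the same number of samples and linear additional time.
\end{enumerate}
\end{theorem}

The estimator first locates $\theta$ by integer linear algebra, which is a known use of exponentially small noise \cite{SZB21}. It then runs Huber regression, whose analysis follows \cite{SZF20}.

\begin{lemma}\label{lem:block}
From $16d$ samples one can compute, in polynomial time, a point within $\rho=1/(20d)$ of $\theta$, except with probability $e^{-d}$.
\end{lemma}
\begin{proof}
Let $M$ be the matrix of covariates. Over any field, $X$ lies in a fixed proper subspace with probability at most $1/2$. To see this, take a nonzero normal vector and condition on all coordinates except one in its support. By Hoeffding's inequality, $8d$ rows therefore have full rank over that field except with probability $e^{-2d}$.

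Apply this over $\mathbb Q$ to the first $8d$ rows. We obtain a nonsingular $d\times d$ submatrix $M_0$ whose determinant $D$ has $|D|\le d^{d/2}$. Apply it to the other $8d$ rows modulo each of the at most $d^2$ primes dividing $D$. Except with probability $(1+d^2)e^{-2d}$, the index of the row lattice of $M$ both divides $D$ and is coprime to $D$. So the rows generate $\Z^d$.

We can then find an integer matrix $A$ with $AM=I$ in polynomial time \cite{KB79}. Reduce modulo $D$ the entries of $A$ that multiply rows outside $M_0$, and solve for the other entries. These remain integers because $DM_0^{-1}$ is integral. By Cramer's rule, all entries now have size $d^{O(d)}$.

Return $AY=\theta+A\xi\pmod1$. All noise values are at most $\sigma e^d$ in absolute value, except with probability $16de^{-2d}$. Then $\|A\xi\|\le\rho$ if $C_0$ is large. The failure probabilities sum to at most $e^{-d}$.
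\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}, part 1]
Split the first half of the data into $J\ge n/(64d)$ blocks and apply Lemma~\ref{lem:block} to each. More than half of the blocks succeed, except with probability $2^Je^{-dJ/2}\le e^{-n/256}\le\delta/4$. Choose a candidate $\tilde\theta$ that is within $2\rho$ of more than half of the candidates. Then $\theta-\tilde\theta$ has a representative $\Delta\in\R^d$ with $\|\Delta\|\le3\rho$. Condition on this.

For the remaining $n'\ge n/2$ samples, let $r_i\in[-1/2,1/2)$ represent $Y_i-\ip{X_i}{\tilde\theta}$. Since $|\ip{X_i}\Delta|<1/4$, we have $r_i=\ip{X_i}\Delta+\xi_i$ whenever $|\xi_i|\le1/4$. Let $h$ be the Huber loss whose derivative is $\psi(t)=\max(-4\sigma,\min(t,4\sigma))$, and put
\[
\Phi(w)=\frac1{n'}\sum_ih(r_i-\ip{X_i}w).
\]
Minimize this convex function over the unit ball to additive accuracy $\sigma^2/n$, which takes polynomial time. Return $\tilde\theta+w$, where $w$ is the point found.

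\emph{The gradient at $\Delta$ is small.} The probability that at least $k$ indices have $|\xi_i|>1/4$ is at most $(16n\sigma^2)^k\le e^{-dk}$. So, except with probability $\delta/4$, there are at most $\log(4/\delta)/d$ such indices. They contribute at most $4\sigma\log(4/\delta)/n'$ to $\|\nabla\Phi(\Delta)\|$. Each other index contributes $-\psi(\xi_i)X_i/n'$. Conditioning on the noise and applying Lemma~\ref{lem:standard}(a), we get, except with a further probability $\delta/4$,
\[
\|\nabla\Phi(\Delta)\|\le g:=C\sigma\sqrt{(d+\log(1/\delta))/n}.
\]

\emph{The objective is curved near $\Delta$.} For a unit vector $v$, the variable $Z=\ip Xv$ has $\E Z^2=1/2$ and $\E Z^4\le3/4$. The Paley--Zygmund and Chebyshev inequalities give $\P(1/3\le|Z|\le4)\ge3/16-1/32=5/32$. Also $\P(|\xi|\le2\sigma)\ge3/4$, independently. These events form a class of VC dimension $O(d)$ as $v$ varies.

By Lemma~\ref{lem:standard}(b), except with probability $\delta/4$, for every unit $v$ at least a tenth of the indices have both $|\xi_i|\le2\sigma$ and $1/3\le|\ip{X_i}v|\le4$. Their residuals stay in the quadratic part of $h$ as $w$ moves from $\Delta$ to $\Delta+sv$, for $0\le s\le\sigma/2$. The other terms of $\Phi$ are convex, so
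\[
\Phi(\Delta+sv)-\Phi(\Delta)\ge s^2/180-gs\qquad(0\le s\le\sigma/2).
\]
The right side exceeds $\sigma^2/n$ at $s=C(g+\sigma/\sqrt n)$, and the lower bound on $n$ makes this $s$ at most $\sigma/2$. By convexity, the point found lies within this distance of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}, parts 2 and 3]
Let $\Delta\in\T^d$ be nonzero. Put $k=1$ if $\|\Delta\|_\T\ge1/4$, and $k=\lceil1/(4\|\Delta\|_\T)\rceil$ otherwise. Then $\|k\Delta\|_\T\ge1/4$, and
\[
\E\cos(2\pi k\ip X\Delta)=\prod_j\cos^2(\pi k\Delta_j)\le e^{-\pi^2/16}<0.54 .
\]
Since $\cos(\pi/10)>0.95$, with probability at least $1/5$ we have
\[
\|\ip X\Delta\|_\T>\frac1{20k}\ge\min\Big(\frac1{20},\frac{\|\Delta\|_\T}{10}\Big).
\]

Take a $(\sigma/\sqrt d)$-net of $\T^d$ of size $e^{O(d^2\log d)}$. Return the net point with the fewest residuals exceeding $11\sigma$ in $\|\cdot\|_\T$. For the net point nearest $\theta$, a clean residual is this large with probability at most $0.01$. For a net point farther than $210\sigma$ from $\theta$, the probability is at least $0.19$. With probability $9/10$, all empirical frequencies on the net are within $0.01$ of their means. Corruption changes each by at most $0.01$ more. This proves part 2.

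For part 3, map an LPN sample $(a,b)$ to $(X,b/2)$, where $X$ is $a$ with independent random signs. If $e=0$, this is a noiseless sample with $\theta=s/2$. With probability $9/10$, at most $\eps n$ samples have $e=1$. An estimate within distance less than $1/4$ of $s/2$ determines $s$.
\end{proof}

This class absorbs every outlier with $x\in\{0,\pm1\}^d$. Mix into the noise, with weight $\eps$, a law that equals the residual of a random outlier with probability $\sigma^2$ and is zero otherwise. This gives $\eta=\eps\sigma^24^{-d}$, so $L=O(d\log d)$. If LPN is hard at rate $d^{-1+c}$ for every $c>0$, then no polynomial-time reduction can replace $L$ in Theorem~\ref{thm:reduction} by $L^{1-c}$, for any $c>0$.

\appendix

\section{Auxiliary Technical Results}\label{app:aux}

\subsection{Probability}

\begin{lemma}[\cite{Hoe63}]\label{lem:ustat}
Let $H$ be a bounded symmetric function of $m$ variables, and let $U$ be its average over all $m$-subsets of $n$ i.i.d.\ points. With $t=\lfloor n/m\rfloor$, we have $\E e^{\lambda tU}\le(\E e^{\lambda H})^t$ for all $\lambda\ge0$.
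\end{lemma}

This is Jensen's inequality, since $tU$ is an average of sums of $t$ independent copies of $H$.

\begin{lemma}[see \cite{Ver18}]\label{lem:standard}
For $\delta\le1/2$, each of the following holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(a)] If $X_1,\dots,X_n\in[-1,1]^d$ have jointly independent centered coordinates, and $a_1,\dots,a_n$ are fixed with $|a_i|\le a$, then $\|\sum_ia_iX_i\|\le Ca\sqrt{n(d+\log(1/\delta))}$.
\item[(b)] For a class of events of VC dimension $D\ge1$, all empirical frequencies on $n$ i.i.d.\ points are within $C\sqrt{(D+\log(1/\delta))/n}$ of the corresponding probabilities.
\end{enumerate}
\end{lemma}

\subsection{Tools from Approximation Algorithms}

Consider a connected graph on at most $d$ vertices, with positive integer capacities $n_e$. A \emph{decomposition tree} is a tree whose leaves are the vertices of the graph. Each tree node is mapped to a vertex, and each leaf to itself. Each tree edge is associated with a simple path between the images of its ends.

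The \emph{capacity} of a tree edge is the total capacity of the graph edges whose ends it separates. The \emph{load} of a graph edge is the total capacity of the tree edges whose paths contain it. Suppressing nodes of degree two and shortcutting paths does not increase loads, so we may assume that the tree has at most $2d$ nodes.

\begin{theorem}[{\cite{Rac08}; see also \cite[Chapter 15]{WS11}}]\label{thm:racke}
One can compute in deterministic polynomial time decomposition trees $T_i$ and weights $w_i\ge0$ summing to one, such that every edge $e$ satisfies $\sum_iw_i\,\mathrm{load}_{T_i}(e)\le Cn_e\log d$.
\end{theorem}

\begin{theorem}[\cite{OWZ11}]\label{thm:owz}
Assume the Unique Games Conjecture. For every $\gamma>0$ there is a $q$ for which the following is NP-hard. Given a weighted system of equations $z_u-z_v=c$ with integers $|c|\le q$, decide whether some integer assignment satisfies a $1-\gamma$ fraction of the equations, or none satisfies more than a $\gamma$ fraction.
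\end{theorem}

\section{Deferred Proofs}\label{app:deferred}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
We verify absorption with $\log(1/\eta)=O(\log(mR))$ and apply Theorem~\ref{thm:reduction}. Let $N$ be the empirical distribution of $j\le m$ outliers, and put $a=\eps/(4R^4)$.

For the mean, let $N^-$ be the reflection of $N$ through $\mu$, and set
\[
P'=(1-2a)P+aN+aN^- .
\]
The mean is unchanged, and the variance along each $v\in V$ is at most $1+2aR^2\le2$. So $\eta=a$ works.

For the covariance, use the same $P'$ with reflection through the origin. Since $\Sigma\succeq I$, its covariance satisfies $(1-\eps)\Sigma\preceq\Sigma'\preceq(1+\eps)\Sigma$. For a unit vector $v$,
\[
\E_{P'}\ip Xv^4\le\kappa^4(v^\top\Sigma v)^2+\eps\le(2\kappa)^4(v^\top\Sigma'v)^2 .
\]
Relative error $r$ for $\Sigma'$ gives relative error at most $2r+\eps$ for $\Sigma$. Again $\eta=a$ works.

For regression, let $N_X$ and $N_\xi$ be the empirical laws of the outliers' covariates and residuals. Modify the law of $X$ by $N_X$ and the law of $\xi$ by $N_\xi$ as above, keeping $X$ and $\xi$ independent and keeping the same $w$. The moment bounds follow as before. In the coordinates $(x,\xi)$ we have $N_X\otimes N_\xi\ge N/j$, so
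\[
P'\ge(1-2a)^2P+(a^2/j)N\ge(1-\eps)P+(a^2/m)N .
\]
Thus $\eta=a^2/m$ works. Changing from $\Sigma'$ to $\Sigma$ at most doubles the error.
\end{proof}

\begin{proof}[Optimality of the rates in Theorem~\ref{thm:pair}]
Let $\delta\le1/8$ and $n\ge d+\log(1/\delta)$. Take no noise, set $\theta_d=0$, and choose the other coordinates independently and uniformly from $\{0,2\}$. We support $\mu$ on pairs $(j,d)$, placing any leftover mass on $(d-1,d)$. Any estimator errs on an unobserved pair with probability at least $1/2$.

First give mass $1/(2n)$ to each $j\le d-2$. Each of these pairs is unobserved with probability at least $1/2$. The error on them lies in $[0,M]$, where $M=(d-2)/(2n)$, and has mean at least $M/4$. It is therefore at least $M/8$ with probability at least $1/7>\delta$.

Next give $(1,d)$ mass $\gamma=\log(1/(4\delta))/(2n)$. It is unobserved with probability at least $e^{-2\gamma n}=4\delta$. So the error is at least $\gamma$ with probability at least $2\delta$.

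Finally give $(1,d)$ mass $\eps/2$. With probability at least $1/2$ it occurs at most $\eps n$ times, and the adversary can set all of its labels to zero. The error is then at least $\eps/2$ with probability at least $1/4$.
\end{proof}

\end{document}
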